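\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\bL}{\mathbf L}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\OO}{\mathcal O}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\title[Magnetic tunneling in dimension three]{Tunneling effect between electric wells in a homogeneous magnetic field in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove an asymptotic formula for the splitting of the two lowest eigenvalues of a double-well Schr\"odinger operator in $\R^3$ with a homogeneous magnetic field of arbitrary strength. The wells are smooth, compactly supported and far enough apart, and the line joining them makes an arbitrary angle with the field. The result covers radial wells, and a large class of wells that are only axially symmetric. For oblique directions the splitting is governed by a complex saddle point, although the potential is not analytic.
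\end{abstract}

\maketitle

\section{Introduction}

Two identical potential wells produce pairs of eigenvalues which are exponentially close in the semiclassical limit. In the absence of a magnetic field, the asymptotics of the lowest gap is known in every dimension \cite{HS84} (see also \cite{Hel88,DS}). Weak magnetic fields were treated in \cite{HS87}. For a homogeneous field of arbitrary strength, the theory has been developed in dimension two. For radial, compactly supported wells, Fefferman, Shapiro and Weinstein proved a lower bound on the gap \cite{FSW22}, Helffer and Kachmar found its exponential rate \cite{HK}, and Morin obtained an asymptotic formula \cite{Morin}. Without radial symmetry the gap may vanish \cite{FSWa}, even along a sequence $h\to0$ for a fixed smooth well \cite{BFG}, and the known lower bounds hold outside exceptional sets of parameters \cite{FSWb,FKSW}. The extension to dimension three, and to other orientations of the field, is raised as an open question in \cite[Section 1]{FSWa}; see also \cite[Section 1.3]{FSWb}.

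In this paper we prove a tunneling formula in dimension three, for every strength and every orientation of the field. The planar proofs rest on the fact that the single-well ground state solves an ordinary differential equation, and is an explicit special function outside the well. In $\R^3$ the field breaks the spherical symmetry of the well, and both properties are lost.\\

We write $X=(x,z)\in\R^2\times\R$, and the field has strength $B>0$ and points along the $z$-axis. The operator we study is
\begin{equation}\label{defH}
\mathcal H_h=\mathcal H_h^0+v(X+\bL)+v(X-\bL),\qquad \mathcal H_h^0=(-ih\nabla-\mathbf A)^2,\qquad \mathbf A=\frac B2(-x_2,x_1,0),
\end{equation}
and $\lambda_1(h)\le\lambda_2(h)$ are its two lowest eigenvalues.

\begin{assumption}\label{A1} The single well $v$ has the following properties.
\begin{itemize}
\item It is smooth, real, supported in $\overline B(0,a)$, and depends only on $|x|$ and $|z|$.
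\item Its minimum $v_0<0$ is attained only at $0$, and is non-degenerate.
\end{itemize}
\end{assumption}

By symmetry we may take $\bL=(L_\perp,0,L_\parallel)$ with $L_\perp,L_\parallel\ge0$. We set $\kappa=\sqrt{|v_0|}$, and we introduce the effective potential and two actions,
\begin{equation}\label{defW}
W=v-v_0+\frac{B^2|x|^2}4,\qquad
\sigma_\parallel(r)=\int_0^r\sqrt{W(te_3)}\dd t,\qquad
\sigma_\perp(r)=\int_0^r\sqrt{W(te_1)}\dd t .
\end{equation}

\begin{theorem}\label{thm1}
Let $v$ satisfy Assumption \ref{A1} and be a non-decreasing function of $|X|$. For every $B>0$ and every unit vector $\mathbf n\in\R^3$ there is $L_0$ with the following property. If $\bL=L\mathbf n$ and $L>L_0$, there are constants $C,S>0$, depending on $(\bL,B,v)$, such that
\begin{equation}\label{formula}
\lambda_2(h)-\lambda_1(h)=C\,h^{\frac12}e^{-\frac Sh}\big(1+\OO(h)\big)\qquad\text{as }h\to0 .
\end{equation}
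\end{theorem}

Theorem \ref{thm1} is a consequence of two more precise results, in which the well need not be radial. The first one uses the following assumption. Every radial well satisfies it, with $m=0$ and $c_0=B^2/4$.

\begin{assumption}\label{A2}
We have $v(X)=\sum_{j=0}^m p_j(|X|)\,|x|^{2j}$, where the functions $p_j(|X|)$ are smooth on $\R^3$ and supported in $\overline B(0,a)$. Moreover $W(X)\ge W(|X|e_3)+c_0|x|^2$ for some $c_0>0$.
\end{assumption}

\begin{theorem}[Oblique directions]\label{thm2}
Under Assumptions \ref{A1} and \ref{A2}, there is $C_0=C_0(B,v)$ such that \eqref{formula} holds whenever
\begin{equation}\label{cond}
L_\parallel\ge C_0\ln(2+L_\perp).
\end{equation}
The rate $S$ and the constant $C$ are given by \eqref{SC}. Uniformly in the region \eqref{cond},
\begin{equation}\label{Sobl}
S=2\sigma_\parallel(L_\parallel)+BL_\perp^2+\OO\big(L_\perp^2\,e^{-BL_\parallel/\kappa}\big).
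\end{equation}
\end{theorem}

\begin{theorem}[Orthogonal direction]\label{thm3}
Let $v$ satisfy Assumption \ref{A1} and $v(x,z)\ge v(x,0)$ for all $(x,z)$. Let $\bL=(L,0,0)$ with
\begin{equation}\label{condperp}
L>a\max\Big(1+\frac1{\sqrt2},\ \sqrt{1+\frac{B^2a^2}{4\kappa^2}}\,\Big).
\end{equation}
Then \eqref{formula} holds with
\begin{equation}\label{Sperp}
S=2\sigma_\perp(2L)-\int_0^{2L}\sqrt{\kappa^2+\frac{B^2\rho^2}4}\dd\rho .
\end{equation}
\end{theorem}

To our knowledge, even a lower bound on the gap was not known for such wells, apart from weak fields and from the case $L_\perp=0$, which reduces to a non-magnetic problem.\\

\textit{Remark 1.} The rate \eqref{Sperp} is the rate of \cite{HK,Morin} for the planar well $v(\cdot,0)$. In \eqref{Sobl}, the first term is the action for one-dimensional tunneling along a field line, and the second one comes from the overlap of two Landau states. This anisotropy is familiar in the theory of hopping conduction \cite{SE}. The last term of \eqref{Sobl} is small, but it is divided by $h$ in \eqref{formula} and cannot be dropped.\\

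\textit{Remark 2.} Wells of the form required in Assumption \ref{A2} are $C^\infty$-dense among those satisfying Assumption \ref{A1}: approximate $v$ by a radial cutoff times a polynomial in $|x|^2$ and $z^2=|X|^2-|x|^2$. For each of them, the inequality in Assumption \ref{A2} holds as soon as $B$ is large enough. Thus Theorem \ref{thm2} is not a perturbative statement about nearly radial wells.\\

\textit{Remark 3.} We do not treat wells without axial symmetry, nor wells that are close to each other. Among distant positions, the thin layer $0<L_\parallel<C_0\ln(2+L_\perp)$ is also left open. For this reason $L_0$ depends on $\mathbf n$ in Theorem \ref{thm1}.\\

\textit{Strategy.} The gap is given by a hopping coefficient (Section \ref{sec:dw}). For oblique directions this is an oscillatory integral whose saddle point is not real, so the usual WKB approximation, with its $\OO(h^\infty)$ relative error, does not determine it. The main step, in Section \ref{sec:sw}, is to extend the WKB approximation to a complex domain independent of $h$. Since $v$ is only smooth in $|X|$, we deform each sphere by a complex rotation, chosen so that a given complex geodesic becomes a real half-line. Complex deformations go back to \cite{AC}, and analyticity in an angular variable was used by Erd\H os \cite{Erdos} and Nakamura \cite{Nakamura} to prove Gaussian upper bounds on magnetic eigenfunctions. In Section \ref{sec:hop} we compute the hopping coefficient and prove the theorems.

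\section{The single well problem}\label{sec:sw}

On axially symmetric functions, $\mathcal H_h^0+v$ acts as $P_h+v_0$, where $P_h=-h^2\Delta+W$. Let $\Phi(X)$ be the distance from $0$ to $X$ in the Agmon metric $W\mathrm dX^2$. We use the following known facts.

\begin{proposition}\label{prop:sw}
Under Assumption \ref{A1}, the following holds for small $h$.
\begin{enumerate}
\item The lowest eigenvalue of $\mathcal H^0_h+v$ is $\mu_h=v_0+hE_h$, with $E_h=E_0+\OO(h)$ and $E_0>0$. It is simple, and its normalized eigenfunction $\varphi$ is the positive ground state of $P_h$. In particular $\varphi$ depends only on $|x|$ and $|z|$. The rest of the spectrum of $P_h$ lies above $hE_h+ch$, for some $c>0$.
\item For every $\epsilon>0$, we have $|\varphi|+|\nabla\varphi|\le C_\epsilon e^{\epsilon/h}e^{-(1-\epsilon)\Phi/h}$ on $\R^3$.
\item If $X_\star$ is an interior point of a minimal geodesic starting from $0$, then $\Phi$ is smooth near $X_\star$. Moreover $h^{3/4}e^{\Phi/h}\varphi\sim\sum_{j\ge0}h^jK_j$ uniformly near $X_\star$, with smooth $K_j$ and $K_0>0$.
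\end{enumerate}
\end{proposition}

The first item is the harmonic approximation \cite{Mat,Hel88}, applied to $\mathcal H^0_h+v$ and to $P_h$. Indeed, the quadratic model of the magnetic operator has a simple and axially symmetric ground state. The other two items are the Agmon estimate and the WKB approximation for the non-magnetic operator $P_h$; see \cite{HS84}, \cite[Chapters 3 and 4]{Hel88} or \cite[Chapter 6]{DS}.

In the rest of this section Assumption \ref{A2} is in force, and $b=a+1$. Since $W(X)\ge W(|X|e_3)$, we have
\begin{equation}\label{Philow}
\Phi(X)\ge\sigma_\parallel(|X|),\qquad\text{with equality on the $z$-axis.}
\end{equation}
Hence Proposition \ref{prop:sw}(3) applies at $be_3$. We improve it as follows.

\begin{proposition}\label{prop:complex}
There is a neighbourhood of $be_3$ in $\CC^3$, independent of $h$, to which $\varphi$, $\Phi$ and $K_0$ extend holomorphically, and on which, uniformly,
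\[\varphi=h^{-\frac34}e^{-\frac\Phi h}\big(K_0+\OO(h)\big).\]
\end{proposition}

\subsection{Complex geodesics}
Write $X=r\omega$ with $|\omega|=1$, and $\tau^2=\omega_1^2+\omega_2^2$, so that $|x|=r\tau$. Then
\begin{equation}
W=U(r)+r^2q(r,\tau^2),\qquad U=p_0-v_0,\qquad q(r,u)=\frac{B^2}4u+\sum_{j\ge1}p_j(r)r^{2j-2}u^j .
\end{equation}
We have $q(r,u)\ge c_0u$ for $u\in[0,1]$, and $c_1r\le\sqrt{U(r)}\le Cr$ on $[0,b+1]$ for some $c_1>0$. Neither $U$ nor $q$ depends on $r$ when $r\ge a$.

Let $s=(s_1,s_2)\in\CC^2$ be a small parameter. Fix a real $\chi\in C_c^\infty((a,b+1))$ with $\chi(b)=1$, and put $\gamma(r)=r+s_1\chi(r)$. A geodesic $r\mapsto\gamma(r)(\sin\zeta(r),0,\cos\zeta(r))$ with angular momentum $\ell(r)$ is described by the system
\begin{equation}\label{rays}
\zeta'=\frac{\gamma'\ell}{\gamma^2k},\qquad
\ell'=\frac{\gamma'\gamma^2}{2k}\,\partial_\zeta\big[q(r,\sin^2\zeta)\big],\qquad
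k=\Big(U+\gamma^2q(r,\sin^2\zeta)-\frac{\ell^2}{\gamma^2}\Big)^{\frac12}.
\end{equation}

\begin{lemma}\label{lem:rays}
For small $s$, the system \eqref{rays} has a solution on $(0,b+1]$ which is holomorphic in $s$, real for real $s$, and satisfies $\zeta(b)=s_2$ and
\begin{equation}\label{raybounds}
|\zeta|+r|\zeta'|+r^{-2}|\ell|+r^{-1}|\ell'|\le C|s| .
\end{equation}
\end{lemma}

\begin{proof}
For $r\le a$ we have $\gamma=r$, and in terms of $Y=(\zeta,\ell/r^2)$ the system reads
\[
rY'=\begin{pmatrix}0&1/\nu_0\\ \partial_uq(0,0)/\nu_0&-2\end{pmatrix}Y+R(r,Y),\qquad \nu_0=\lim_{r\to0}\frac{\sqrt U}r .
\]
Here $R$ is holomorphic in $Y$ near $0$, $R(r,0)=0$, and $\partial_YR=\OO(r+|Y|)$. The matrix has negative determinant, so its eigenvalues satisfy $\alpha_-<0<\alpha_+$. Let $\pi_\pm$ be its spectral projectors and $Y_+$ a real eigenvector for $\alpha_+$. For small $r_0>0$ and small $\beta\in\CC$, we solve
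\[
Y(r)=\beta\Big(\frac r{r_0}\Big)^{\alpha_+}Y_+-\int_r^{r_0}\Big(\frac rt\Big)^{\alpha_+}\pi_+R(t,Y(t))\frac{\mathrm dt}t+\int_0^r\Big(\frac rt\Big)^{\alpha_-}\pi_-R(t,Y(t))\frac{\mathrm dt}t
\]
by contraction in a small ball of $L^\infty(0,r_0)$. The solution is $\OO(|\beta|)$, and it extends to $(0,b+1]$ as a solution of \eqref{rays}. It is holomorphic in $(s_1,\beta)$, and real when these parameters are real.

Let $(\dot\zeta,\dot\ell)$ be its $\beta$-derivative at $s_1=\beta=0$. This is a non-zero solution of the linearized system, and so
\[
(\dot\zeta\dot\ell)'=\frac{\dot\ell^2}{r^2\sqrt U}+\frac{r^2\,\partial_uq(r,0)}{\sqrt U}\,\dot\zeta^2>0 .
\]
Since $\dot\zeta\dot\ell=\OO(r^2)$ as $r\to0$, we get $\dot\zeta(b)\neq0$. We can therefore use $s_2=\zeta(b)$ as a parameter in place of $\beta$. The bounds on $\zeta'$ and $\ell'$ follow from \eqref{rays}.
\end{proof}

\subsection{The deformed ground state}
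From now on we use \eqref{rays} only for $r\le b$. We multiply $\zeta$ by a fixed smooth cutoff equal to $1$ on $[0,b]$, so that $\zeta=0$ for $r\ge b+1$. Define
\[
F_s(r\omega)=\gamma(r)\big(\omega_1\cos\zeta+\omega_3\sin\zeta,\ \omega_2,\ \omega_3\cos\zeta-\omega_1\sin\zeta\big),\qquad\zeta=\zeta(r).
\]
For real $s$, this is a bi-Lipschitz map of $\R^3$, with Jacobian $J=\gamma'\gamma^2/r^2$. It transforms $\nabla u_1\cdot\nabla u_2$ into the bilinear form
\[
g(u_1,u_2)=Du_1\,Du_2+\gamma^{-2}\nabla_\omega u_1\cdot\nabla_\omega u_2,\qquad D=\frac{\partial_r-\zeta'\Omega}{\gamma'},\qquad \Omega=(\omega_3,0,-\omega_1)\cdot\nabla_\omega,
\]
where $\nabla_\omega$ is the gradient on the unit sphere. It transforms $W$ into
\begin{equation}\label{Ws}
W_s=U(r)+\gamma^2q\big(r,\ \sin^2\zeta+\omega_1\omega_3\sin2\zeta+\tau^2-(\tau^2+\omega_1^2)\sin^2\zeta\big).
\end{equation}
The expressions $J$, $g$ and $W_s$ make sense for complex $s$, and they are holomorphic in $s$.

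\begin{lemma}\label{lem:deform}
For $s$ in a neighbourhood of $0\in\CC^2$ independent of $h$, there is a holomorphic family $\varphi_s$ in the form domain of $P_h$ such that $\varphi_s=\varphi\circ F_s$ for real $s$, $\|\varphi_s\|\le C$, and
\begin{equation}\label{weak}
\int_{\R^3}J\big(h^2g(\varphi_s,u)+(W_s-hE_h)\varphi_su\big)\dd X=0
\end{equation}
for all $u$ in the form domain.
\end{lemma}

\begin{proof}
Consider the holomorphic family of forms
\[Q_s(u)=\int h^2J\,g(J^{-1/2}u,J^{-1/2}\overline u)+W_s|u|^2\dd X .\]
For real $s$, the associated operator is unitarily equivalent to $P_h$, and its positive ground state is $J^{1/2}\varphi\circ F_s$. By \eqref{raybounds}, $g$ is $\OO(|s|)$-close to the Euclidean form, $J=1+\OO(|s|)$ in $C^1$, and $|W_s-W|\le C|s|W$. Since $Q_0(u)\ge hE_h\|u\|^2$, we get $|Q_s-Q_0|\le C|s|Q_0$, uniformly in $h$.

On the circle $|\lambda-hE_h|=ch/2$ we have $\|P_h(P_h-\lambda)^{-1}\|\le C$. The Neumann series for the resolvent of $Q_s$ therefore converges on this circle when $|s|$ is small, uniformly in $h$. The Riesz projector $\Pi_s$ is holomorphic, and $\Pi_s=\Pi_0+\OO(|s|)$. We set
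\[\varphi_s=J^{-1/2}\,\langle\varphi,\Pi_s\varphi\rangle^{-1/2}\,\Pi_s\varphi ,\]
the scalar product being linear in its second argument. For real $s$ this function is $\varphi\circ F_s$, and \eqref{weak} holds. By analytic continuation, \eqref{weak} holds for complex $s$.
\end{proof}

\subsection{A sharp weighted estimate}
For $r\le b$ we define
\[
\psi(r)=\int_0^r(\gamma'k+\ell\zeta'),\qquad \Psi(r\omega)=\psi(r)+\ell(r)\,\omega_1\omega_3,\qquad n(r)=\frac{\gamma'\sqrt U}k .
\]
For $r>b$ we let $\Psi(r\omega)=\Psi(b\omega)$ and $n(r)=n(b)$. By \eqref{raybounds}, $n=1+\OO(|s|)$ and $n'=\OO(|s|/r)$. Also, $\nabla\Psi$ is $\OO(r)$ for $r<b$, and $\OO(|s|)$ for $r>b$.

\begin{lemma}\label{lem:weight}
For $r<b$ and any function $u$,
\begin{align}
W_s-g(\Psi,\Psi)&=r^2q(r,\tau^2)+\OO(|s||x|^2),\label{eik}\\
n\,g(\Psi,u)&=\sqrt U\,\partial_ru+\OO(|s||x||\nabla u|).\label{drift}
\end{align}
Moreover, $\psi(b)=\Phi(F_s(be_3))$ for real $s$.
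\end{lemma}

\begin{proof}
On the unit sphere we have
\[
\nabla_\omega(\omega_1\omega_3)=(\omega_3,0,-\omega_1)+\OO(\tau^2),\qquad |(\omega_3,0,-\omega_1)|^2=1+\OO(\tau^2).
\]
With \eqref{raybounds} this gives
\begin{align*}
D\Psi&=k+\frac{\ell'}{\gamma'}\omega_1\omega_3+\OO(|s|r\tau^2),\\
g(\Psi,\Psi)&=k^2+\frac{\ell^2}{\gamma^2}+\frac{2k\ell'}{\gamma'}\omega_1\omega_3+\OO(|s|r^2\tau^2).
\end{align*}
Expanding the polynomial $q(r,\cdot)$ in \eqref{Ws}, we also find
\[
W_s=U+\gamma^2q(r,\sin^2\zeta)+\gamma^2\partial_\zeta\big[q(r,\sin^2\zeta)\big]\omega_1\omega_3+r^2q(r,\tau^2)+\OO(|s|r^2\tau^2).
\]
The last two equations in \eqref{rays} now give \eqref{eik}. Similarly,
\[
g(\Psi,u)=\frac k{\gamma'}\partial_ru+\Big(\frac\ell{\gamma^2}-\frac{k\zeta'}{\gamma'}\Big)\Omega u+\OO(|s|r\tau|\nabla u|).
\]
The bracket vanishes by the first equation in \eqref{rays}, which proves \eqref{drift}.

Let $s$ be real. By \eqref{eik} for $r<b$, and since $W_s\ge\kappa^2$ for $r>b$, we have $|\nabla(\Psi\circ F_s^{-1})|^2\le W$ almost everywhere. Hence $\psi(b)\le\Phi(F_s(be_3))$. On the other hand, the curve $r\mapsto F_s(re_3)$ has speed $\gamma'\sqrt W/k$. Its Agmon length is thus $\int_0^b\gamma'W/k=\psi(b)$, and equality holds.
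\end{proof}

The role of the factor $n$ is to make the leading term in \eqref{drift} a real vector field. This gives an Agmon estimate without exponential loss.

\begin{lemma}\label{lem:bound}
There is $N$ such that $|\varphi_s(be_3)|\le Ch^{-N}e^{-\Re\psi(b)/h}$, uniformly for $s$ in a neighbourhood of $0\in\CC^2$ independent of $h$.
\end{lemma}

\begin{proof}
Let $M$ be a large constant and $r_h=(2Mh/c_1)^{1/2}$. Put $\theta(r)=Mh/r$ for $r_h<r<b$, and $\theta=0$ otherwise. Then $\theta\le\sqrt U/2$, and $\theta\sqrt U\ge c_1Mh$ on $(r_h,b)$. As in \cite{HS84}, we correct the weight by a logarithm, and set
\[\widetilde\Psi=\Psi-\int_0^r\theta,\qquad u=e^{\widetilde\Psi/h}\varphi_s .\]
We test \eqref{weak} against $(n/J)e^{\widetilde\Psi/h}\overline u$, which is in the form domain by Hardy's inequality. This gives
\begin{equation}\label{energy}
\int n\Big(h^2g(u,\overline u)+h\big(\overline u\,g(\widetilde\Psi,u)-u\,g(\widetilde\Psi,\overline u)\big)+\big(W_s-g(\widetilde\Psi,\widetilde\Psi)\big)|u|^2\Big)\dd X=\mathcal E,
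\end{equation}
where $\mathcal E$ collects the term containing $hE_h$ and the terms containing $\nabla(n/J)=\OO(|s|/r)$. By Hardy's inequality and $\nabla\widetilde\Psi=\OO(r)$,
\[|\mathcal E|\le C|s|h^2\|\nabla u\|^2+Ch\|u\|^2 .\]
Here and below, until $M$ is fixed, the constants do not depend on $M$.

We take the real part of \eqref{energy}. The first term is at least $(1-C|s|)h^2|\nabla u|^2$. For $r<b$, Lemma \ref{lem:weight} and $\theta\le\sqrt U/2$ give
\begin{align*}
\Re\,n\big(W_s-g(\widetilde\Psi,\widetilde\Psi)\big)
&\ge(c_0-C|s|)|x|^2+2\theta\sqrt U-\theta^2-C|s|(\theta|x|+\theta^2)\\
&\ge\frac{c_0}2|x|^2+\theta\sqrt U .
\end{align*}
By \eqref{drift}, $n\,g(\widetilde\Psi,\cdot)$ equals the real vector field $(\sqrt U-\theta)\partial_r$ up to $\OO(|s|(|x|+\theta))$. A real vector field makes a purely imaginary contribution to the middle term of \eqref{energy}. The real part of that term is therefore bounded by
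\[C|s|\big(h^2|\nabla u|^2+(|x|^2+\theta^2)|u|^2\big),\]
and it is absorbed by the other two when $|s|$ is small. For $r>b$ the same is true, because $\nabla\widetilde\Psi=\OO(|s|)$ and $\Re(nW_s)\ge\kappa^2/2$. For small $h$ we obtain
\[
\frac12c_1Mh\int_{r>r_h}|u|^2\dd X\le Ch\|u\|^2 .
\]
We now fix $M$ large, and deduce $\|u\|\le C\|u\|_{L^2(r<r_h)}$. Since $\widetilde\Psi=\OO(h)$ for $r<r_h$, Lemma \ref{lem:deform} gives $\|u\|\le C$.

On the ball $B(be_3,h)$ we have $\widetilde\Psi=\psi(b)+\OO(h|\ln h|)$. After rescaling this ball to unit size, \eqref{weak} is a uniformly elliptic equation with uniformly smooth coefficients. The interior estimate then gives the pointwise bound.
\end{proof}

\subsection{Proof of Proposition \ref{prop:complex}}
For real $s$, the point $F_s(be_3)$ has radius $b+s_1$ and polar angle $s_2$. The values of $\varphi$ and $\Phi$ at this point are $\varphi_s(be_3)$ and $\psi(b)$. They are holomorphic in $s$, and even in $s_2$ by axial symmetry. The radius and the square of the polar angle are holomorphic functions of $X$ near $be_3$. Hence $\varphi$ and $\Phi$ extend holomorphically to a polydisc $\mathcal U$ centered at $be_3$ and independent of $h$. By Lemma \ref{lem:bound} and Proposition \ref{prop:sw}(3), the function $u_h=h^{3/4}e^{\Phi/h}\varphi$ satisfies
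\[u_h=\OO(h^{-N})\ \text{ on }\mathcal U,\qquad u_h\sim\sum_jh^jK_j\ \text{ on }\mathcal U\cap\R^3 .\]

Let $\mathcal U'$ be a smaller concentric polydisc. The two-constants theorem, applied in each variable, gives $\vartheta\in(0,1)$ such that every bounded holomorphic function $f$ on $\mathcal U$ satisfies
\begin{equation}\label{twoconst}
\sup_{\mathcal U'}|f|\le\Big(\sup_{\mathcal U\cap\R^3}|f|\Big)^\vartheta\Big(\sup_{\mathcal U}|f|\Big)^{1-\vartheta}.
\end{equation}
Fix $j$, and let $p>j$. Solving a Vandermonde system, we find constants $\beta_0,\dots,\beta_p$ such that $f_h=h^{-j}\sum_{i=0}^p\beta_iu_{2^{-i}h}$ equals $K_j+\OO(h^{p+1-j})$ on $\mathcal U\cap\R^3$. On $\mathcal U$ we have $f_h=\OO(h^{-N-j})$. For $p$ large, \eqref{twoconst} gives $f_h-f_{h/2}=\OO(h)$ on $\mathcal U'$. So $f_h$ converges uniformly on $\mathcal U'$ along dyadic values of $h$, and $K_j$ extends to a bounded holomorphic function on $\mathcal U'$.

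Finally, we apply the same interpolation on $\mathcal U'$ to $u_h-\sum_{j\le p}h^jK_j$, with $p$ large. It gives $u_h=K_0+\OO(h)$ on a smaller polydisc.\qed

\section{The double well problem}\label{sec:dw}

We write $x\wedge y=x_1y_2-x_2y_1$. For $Y=(y,z')\in\R^3$, the magnetic translation
\[(T_Yf)(X)=e^{\frac{iB}{2h}y\wedge x}f(X-Y)\]
commutes with $\mathcal H_h^0$. The hopping coefficient is
\begin{equation}\label{defw}
w_h=\int_{\R^3}v\,\varphi\ T_{2\bL}\varphi\dd X .
\end{equation}
The following reduction is standard \cite{HS84,FSW22,Morin}, and we recall its short proof.

\begin{proposition}\label{prop:dw}
Under Assumption \ref{A1}, if $|\bL|>a$, then
\[\lambda_2(h)-\lambda_1(h)=2|w_h|\big(1+\OO(h^\infty)\big)+\OO(h^{-1}\varepsilon_h^2),\qquad\varepsilon_h=\|\varphi\|_{L^2(B(2\bL,a))} .\]
\end{proposition}

\begin{proof}
By the harmonic approximation, the spectral projector $\Pi$ of $\mathcal H_h$ on $(-\infty,\mu_h+ch]$ has rank two, for some $c>0$ and all small $h$. The functions $\varphi_\pm=T_{\pm\bL}\varphi$ satisfy
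\[(\mathcal H_h-\mu_h)\varphi_\pm=r_\pm,\qquad r_\pm=v(\cdot\pm\bL)\varphi_\pm,\qquad\|r_\pm\|\le C\varepsilon_h .\]
Hence $\|(1-\Pi)\varphi_\pm\|\le C\varepsilon_h/h$ and, for $i,j\in\{+,-\}$,
\[\langle\Pi\varphi_i,(\mathcal H_h-\mu_h)\Pi\varphi_j\rangle=\langle\varphi_i,r_j\rangle+\OO(h^{-1}\varepsilon_h^2).\]
We have $\langle\varphi_\pm,r_\pm\rangle=\OO(\varepsilon_h^2)$ and $\langle\varphi_-,r_+\rangle=w_h$. By Proposition \ref{prop:sw}(2), the Gram matrix of $(\Pi\varphi_-,\Pi\varphi_+)$ is $I+\OO(h^\infty)$. We conclude by orthonormalizing this basis and computing the eigenvalues of the resulting $2\times2$ matrix.
\end{proof}

\section{Estimates on the hopping coefficient}\label{sec:hop}

\begin{theorem}\label{thm:w}
Under the hypotheses of Theorem \ref{thm2} or of Theorem \ref{thm3}, there is $C>0$ such that
\[2|w_h|=C\,h^{\frac12}e^{-\frac Sh}\big(1+\OO(h)\big),\]
with $S$ as in these theorems.
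\end{theorem}

In both cases we start from Green's formula. Let $\mathcal C$ be a circular cylinder around the $z$-axis containing $B(0,a)$, and let $\nu$ be its outward normal. Then $\mathbf A\cdot\nu=0$ on $\partial\mathcal C$. If $(\mathcal H_h^0-\mu_h)u=0$ near $\overline{\mathcal C}$, and $u$, $\nabla u$ are bounded on $\mathcal C$, then
\begin{equation}\label{green}
\int v\varphi u\dd X=\langle\mathcal F,u\rangle:=h^2\int_{\partial\mathcal C}\big(u\,\partial_\nu\varphi-\varphi\,\partial_\nu u\big).
\end{equation}
Since $\varphi$ is real, \eqref{green} also holds for $\overline u$. We also need Mehler's formula \cite{AHS}: if $\mathcal H_h^\perp$ is the planar part of $\mathcal H_h^0$, the kernel of $e^{-t\mathcal H^\perp_h/h}$ is
\begin{equation}\label{mehler}
\frac B{4\pi h\sinh Bt}\exp\Big(-\frac B{4h}\coth(Bt)|x-y|^2+\frac{iB}{2h}\,y\wedge x\Big).
\end{equation}

\subsection{An integral formula for oblique directions}
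Here $\mathcal C=\{|x|<b,\ |z|<b\}$ and $L_\parallel>b$. We write $d=(2L_\perp,0)$, $X=(x,z)$, $Y=(y,z')$ and $Z=2L_\parallel-z-z'$.

\begin{lemma}\label{lem:rep}
We have
\begin{equation}\label{rep}
w_h=-\frac{B\,h^{-5/2}}{(4\pi)^{3/2}}\int_0^\infty\frac{e^{tE_h}}{\sqrt t\,\sinh Bt}\,\big\langle\mathcal F\otimes\mathcal F,e^{-\mathcal M_t/h}\big\rangle\dd t,
\end{equation}
where
\begin{align*}
\mathcal M_t(X,Y)&=\kappa^2t+\frac{Z^2}{4t}+\mathcal N_t(x+y)+\frac{iB}2x\wedge y,\\
\mathcal N_t(u)&=\frac B4\coth(Bt)\big(|d|^2+u\cdot u\big)-\frac{B\,d\cdot u}{2\sinh Bt}.
\end{align*}
\end{lemma}

\begin{proof}
Let $\mathcal G(X,Y)$ be the kernel of $(\mathcal H_h^0-\mu_h)^{-1}T_{2\bL}$. Near $\overline{\mathcal C}\times\overline{\mathcal C}$ it solves the free equation in $X$, and the conjugate equation in $Y$. Since $\varphi=-(\mathcal H_h^0-\mu_h)^{-1}v\varphi$, two applications of \eqref{green} give $w_h=-\langle\mathcal F\otimes\mathcal F,\mathcal G\rangle$.

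We write the resolvent as $h^{-1}\int_0^\infty e^{-t(\mathcal H_h^0-\mu_h)/h}\dd t$, use \eqref{mehler}, and change $Y$ into $-Y$, which preserves $\mathcal F$. This yields \eqref{rep}, but with the last two terms of $\mathcal M_t$ replaced by
\[\frac B4\coth(Bt)|x+y-d|^2-\frac{iB}2\big(x\wedge y+d\wedge(x-y)\big).\]
If $\alpha$ and $\alpha'$ are the polar angles of $x$ and $y$, this expression equals
\begin{multline*}
\frac B4\coth(Bt)\big(|x|^2+|y|^2+|d|^2\big)\\
+\frac B{2\sinh Bt}\Big(|x||y|\cos(\alpha'-\alpha+iBt)-|d||x|\cos(\alpha-iBt)-|d||y|\cos(\alpha'+iBt)\Big).
\end{multline*}
As $\mathcal F$ is invariant under rotations about the $z$-axis, only the average of the exponential over $(\alpha,\alpha')$ matters. By Cauchy's theorem and periodicity, this average is unchanged by the shift $(\alpha,\alpha')\to(\alpha+iBt,\alpha'-iBt)$. The shift turns the above expression into $\mathcal N_t(x+y)+\frac{iB}2x\wedge y$.
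\end{proof}

\subsection{The complex saddle point}
We now prove Theorem \ref{thm:w} under the hypotheses of Theorem \ref{thm2}. Set
\[
t_0=\frac{L_\parallel-b}\kappa,\qquad\delta=L_\perp e^{-Bt_0/2},\qquad S_0=2\sigma_\parallel(L_\parallel)+BL_\perp^2,\qquad t=t_0+\sqrt{t_0}\,\xi .
\]
By taking $C_0$ large, we can make $1/t_0$ and $\delta$ as small as we wish, uniformly in the region \eqref{cond}. On the top faces $z=z'=b$, the total phase $\Phi(X)+\Phi(Y)+\mathcal M_t$ equals $S_0+\Theta$, where
\begin{multline}\label{Theta}
\Theta(x,y,\xi)=\phi(x)+\phi(y)+\frac{\kappa^2\xi^2}{1+\xi/\sqrt{t_0}}+\frac B4\coth(Bt)\,(x+y)^2+\frac{iB}2x\wedge y\\
-\frac{BL_\perp(x_1+y_1)}{\sinh Bt}+BL_\perp^2(\coth Bt-1)
\end{multline}
and $\phi(x)=\Phi(x,b)-\sigma_\parallel(b)$.

\smallskip
\textit{The critical point.} By Proposition \ref{prop:complex}, $\Theta$ is holomorphic in a fixed neighbourhood of $0\in\CC^5$, where $\Re t\ge t_0/2$. On this neighbourhood, the last two terms of \eqref{Theta} are $\OO(\delta|x+y|)$ and $\OO(\delta^2)$. As $1/t_0$ and $\delta$ tend to $0$, $\Theta$ converges uniformly to
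\[\Theta_\infty=\phi(x)+\phi(y)+\kappa^2\xi^2+\frac B4(x+y)^2+\frac{iB}2x\wedge y .\]
By \eqref{Philow}, $\phi(0)=0$ and $\phi(x)\ge\kappa(\sqrt{b^2+|x|^2}-b)$ for real $x$. So $0$ is a critical point of $\Theta_\infty$, and $\Re\Theta_\infty''(0)$ is positive definite. We fix a small $\eta>0$, independent of $\bL$, such that $\Re\Theta_\infty''$ is uniformly positive definite on a complex neighbourhood of
\[\mathcal D=\{(x,y,\xi)\in\R^5:\ |x|,|y|,|\xi|\le\eta\}.\]
The first line of \eqref{Theta} has a critical point at $0$, with value $0$, and its Hessian is close to that of $\Theta_\infty$. Hence, for $C_0$ large, $\Theta$ has a unique critical point $P_\star$ near $0$, and
\begin{equation}\label{Pstar}
P_\star=\OO(\delta),\qquad\Theta(P_\star)=\OO(\delta^2).
\end{equation}
The involution $(x,y,\xi)\mapsto(\overline x_1,-\overline x_2,\overline y_1,-\overline y_2,\overline\xi)$ changes $\Theta$ into $\overline\Theta$. It therefore fixes $P_\star$, and $\Theta(P_\star)$ is real. Note that $P_\star$ itself is not real when $L_\perp\ne0$. Indeed, a real critical point of $\operatorname{Im}\Theta$ has $x=y=0$, and there $\partial_{x_1}\Theta\neq0$.

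\smallskip
\textit{Localization.} Let $X,Y\in\partial\mathcal C$ and $t>0$. By \eqref{Philow}, and since $\sigma_\parallel'=\kappa$ on $[a,\infty)$,
\begin{equation}\label{tail}
\Phi(X)+\Phi(Y)+\Re\mathcal M_t-S_0\ge\kappa(|X|-z)+\kappa(|Y|-z')+\frac{(2\kappa t-Z)^2}{4t}+\mathcal N_t(x+y)-BL_\perp^2 .
\end{equation}
We estimate the terms on the right.
\begin{itemize}
\item The term $\kappa(|X|-z)$ is non-negative. It is bounded below by a positive constant unless $z=b$ and $|x|\le\eta$. The same holds for $Y$.
\item We have $|Z-2\kappa t_0|\le4b$. If $t_0$ is large and $|\xi|\ge\eta$, the third term is at least $\kappa^2(t-t_0)^2/(4t)\ge\kappa^2\eta^2/8$. If $t\le t_0/2$, it is at least $\kappa^2t_0/8$.
\item If $t\ge t_0/2$, then $\mathcal N_t(x+y)-BL_\perp^2\ge-C\delta$. For every $t$, the quantity $\mathcal N_t(u)-\frac B4(|d|^2-|u|^2)$ is a perfect square, because $\coth^2-1=\sinh^{-2}$. Hence $\mathcal N_t(x+y)-BL_\perp^2\ge-Bb^2$.
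\end{itemize}
It follows that, for $C_0$ large, \eqref{tail} is at least some $c_2>0$, independent of $\bL$, unless $z=z'=b$ and $(x,y,\xi)\in\mathcal D$. Moreover it grows at least like $t+1/t$ as $t\to0$ or $t\to\infty$. By Proposition \ref{prop:sw}(2), the complement of $\mathcal D$ contributes $\OO(e^{-(S_0+c_2/2)/h})$ to \eqref{rep}. By \eqref{Pstar}, we may assume $|\Theta(P_\star)|<c_2/4$.

\smallskip
\textit{The main term.} Now $\bL$ is fixed and $h\to0$. By Proposition \ref{prop:complex} and the Cauchy estimates, the contribution of $\mathcal D$ to \eqref{rep} is
\[-h^{-2}e^{-\frac{S_0}h}\int_{\mathcal D}e^{-\frac\Theta h}\big(\mathfrak a+\OO(h)\big)\dd x\dd y\dd\xi,\]
where
\[
\mathfrak a=\frac{B\sqrt{t_0}\,e^{tE_0}}{(4\pi)^{3/2}\sqrt t\,\sinh Bt}\,K_0(x,b)K_0(y,b)\Big(\partial_z\Phi(x,b)+\frac{\kappa t_0}t\Big)\Big(\partial_z\Phi(y,b)+\frac{\kappa t_0}t\Big).
\]
The integrand is holomorphic, and the remainder is uniform, on a fixed complex neighbourhood of $\mathcal D$. At $P_\star$ each of the last two factors is close to $2\kappa$, and $K_0$ is close to $K_0(be_3)>0$. So $\mathfrak a(P_\star)\neq0$.

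By Stokes' theorem we can replace $\mathcal D$ by $P_\star+\mathcal D$. The error is an integral over $\partial\mathcal D+[0,1]P_\star$. On this set $\Re\Theta-\Theta(P_\star)$ is bounded below by a positive constant when $C_0$ is large, so the error is negligible. For $P\in\mathcal D$ we have $\Re\Theta(P_\star+P)\ge\Theta(P_\star)+c|P|^2$. The Laplace method with complex phase \cite[Theorem 7.7.5]{Hor}, in five variables, then gives Theorem \ref{thm:w} with
\begin{equation}\label{SC}
S=S_0+\Theta(P_\star),\qquad C=\frac{2\,(2\pi)^{5/2}\,|\mathfrak a(P_\star)|}{|\det\Theta''(P_\star)|^{1/2}} .
\end{equation}
The estimate \eqref{Sobl} follows from \eqref{Pstar}.\qed

\subsection{The orthogonal direction}
We turn to the hypotheses of Theorem \ref{thm3}, and we regard axially symmetric functions as functions of $\rho=|x|$ and $z$.

\begin{lemma}\label{lem:perp}
We have $\Phi(\rho,0)=\sigma_\perp(\rho)$. On each compact set, $\Phi(\rho,z)\ge\sigma_\perp(\rho)+\epsilon z^2$ for some $\epsilon>0$.
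\end{lemma}

\begin{proof}
Clearly $\Phi(\rho,0)\le\sigma_\perp(\rho)$. Since $\Phi\to\infty$ at infinity, nearly minimal paths from $0$ to the given compact set stay in some ball $B(0,R)$. On this ball, $f=\sigma_\perp(\rho)+\epsilon z^2(R^2+1-\rho^2)$ satisfies
\[
W-|\nabla f|^2=z^2\Big(\frac{v(\rho,z)-v(\rho,0)}{z^2}+4\epsilon\rho\sqrt{W(\rho,0)}+\OO(\epsilon^2)\Big).
\]
The quotient is continuous and non-negative. By Assumption \ref{A1} it is positive on $\{\rho=0\}$, hence bounded below near this set. Away from this set, the second term dominates the third. So $|\nabla f|^2\le W$ for small $\epsilon$, and $\Phi\ge f$ on the compact set.
\end{proof}

In particular, Proposition \ref{prop:sw}(3) applies at $(\rho,z)=(a,0)$, and $\Phi(a,\cdot)$ has a unique minimum at $z=0$, which is non-degenerate.

Let $\widehat\varphi(\rho,k)=\int_\R\varphi(\rho,z)e^{-ikz/h}\dd z$. This function is real and even in $k$. For $\rho\ge a$ it is a decaying radial solution of $(\mathcal H_h^\perp+k^2-\mu_h)u=0$. As in the planar case \cite{FSW22}, it is therefore a multiple of
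\begin{equation}\label{Gk}
G_k(\rho)=\int_0^\infty\exp\Big(-\frac{B\rho^2}{4h}\coth Bt-\frac{k^2-\mu_h}h\,t\Big)\frac{B\dd t}{\sinh Bt}.
\end{equation}
By \eqref{mehler}, $G_k$ is $4\pi h^2$ times the Green function with pole at $0$, so $\rho G_k'\to-2$ as $\rho\to0$. Let $I_k$ be the regular radial solution with $I_k(0)=1$. The Wronskian is then $\rho(G_kI_k'-G_k'I_k)=2$.

We apply \eqref{green} on $\mathcal C=\{\rho<a\}$ to $u=T_{2\bL}\varphi$. We may replace $u$ by its average over rotations about the $z$-axis. For $\rho<2L-a$, the Fourier transform of this average is a regular radial solution, equal to $\widehat\varphi(2L,k)$ at $\rho=0$. It is thus $\widehat\varphi(2L,k)I_k(\rho)$, and Plancherel's formula gives
\begin{equation}\label{wperp}
w_h=-2h\int_\R\widehat\varphi(a,k)^2\,\frac{G_k(2L)}{G_k(a)^2}\dd k .
\end{equation}

The leading exponent in \eqref{Gk} has a unique, non-degenerate critical point $t(\rho,k)$, given by $\sinh Bt=B\rho/(2\sqrt{\kappa^2+k^2})$. By the Laplace method, locally uniformly in $k$,
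\[
G_k(\rho)=h^{\frac12}e^{-\frac{\Sigma(\rho,k)}h}\big(\mathfrak g(\rho,k)+\OO(h)\big),\qquad \Sigma(\rho,k)=\int_0^\rho\sqrt{\kappa^2+k^2+\frac{B^2r^2}4}\dd r,
\]
with $\mathfrak g$ smooth and positive. Put $\mathcal S(k)=\Sigma(2L,k)-2\Sigma(a,k)$. Its derivative with respect to $k^2$ is $t(2L,k)-2t(a,k)$. By the duplication formula for $\sinh$, this is positive exactly when
\[L>a\sqrt{1+\frac{B^2a^2}{4(\kappa^2+k^2)}},\]
which holds for all $k$ by \eqref{condperp}. So $\mathcal S$ increases with $|k|$, and $\mathcal S''(0)>0$.

For $|k|\ge1$ we use $1/u\le\coth u\le1+1/u$ in \eqref{Gk}, and find
\[G_k(2L)\le Ce^{-\frac{2L|k|}h},\qquad G_k(a)\ge\frac{ch}{|k|}\,e^{-\frac{a|k|+C}h}.\]
For the lower bound we kept only the interval $1\le2|k|t/a\le1+h/|k|$. Since $L>a$ and $|\widehat\varphi(a,k)|\le\widehat\varphi(a,0)$, large values of $k$ are negligible in \eqref{wperp}.

We now write \eqref{wperp} as an integral over $(z,z',k)$. By the above, Lemma \ref{lem:perp} and Proposition \ref{prop:sw}(2), only a neighbourhood of $0\in\R^3$ contributes. There the integrand is $-h^{-1}(\mathfrak b+\OO(h))e^{-\Xi/h}$, with $\mathfrak b$ smooth and positive and
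\[\Xi=\Phi(a,z)+\Phi(a,z')+\mathcal S(k)+ik(z+z').\]
The point $0$ is critical for $\Xi$, and $\Re\Xi''(0)$ is positive definite. The Laplace method in three variables gives Theorem \ref{thm:w} with $S=2\sigma_\perp(a)+\mathcal S(0)$, which equals \eqref{Sperp}.\qed

\subsection{Condition on the error terms}
By Proposition \ref{prop:dw}, Theorem \ref{thm:w} and Proposition \ref{prop:sw}(2), formula \eqref{formula} holds provided that
\begin{equation}\label{error}
S<2\min_{\overline B(2\bL,a)}\Phi .
\end{equation}

Consider first Theorem \ref{thm2}. Outside $B(0,a)$ we have $W=|\nabla(\kappa z+B|x|^2/4)|^2$, and so
\[\Phi(X)\ge\kappa(z-a)+\frac B4(|x|^2-a^2).\]
Thus $\Phi\ge2\kappa L_\parallel+BL_\perp^2-BaL_\perp-C$ on $B(2\bL,a)$, while $S\le2\kappa L_\parallel+BL_\perp^2+C$ by \eqref{Sobl}. The difference between the two sides of \eqref{error} is at least
\[2\kappa L_\parallel+BL_\perp^2-2BaL_\perp-3C\ge2\kappa L_\parallel-Ba^2-3C,\]
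which is positive for $C_0$ large. Theorem \ref{thm2} follows.

For Theorem \ref{thm3}, let $p(\rho)=\sqrt{\kappa^2+B^2\rho^2/4}$ and $R=2L-a$. By Lemma \ref{lem:perp}, $\Phi\ge\sigma_\perp(R)$ on $B(2\bL,a)$. Since $p(\rho)/\rho$ is decreasing,
\[
2\sigma_\perp(R)-S=\int_0^Rp\dd\rho-\int_R^{2L}p\dd\rho\ \ge\ \frac{p(R)}R\,\big(R^2-2L^2\big).
\]
This is positive when $L>(1+1/\sqrt2)a$, and Theorem \ref{thm3} follows.

Finally, a radial non-decreasing well satisfies the hypotheses on $v$ of both theorems. If $\mathbf n$ is not orthogonal to the field, then $\bL=L\mathbf n$ satisfies \eqref{cond} for large $L$. Otherwise it satisfies \eqref{condperp} for large $L$. This proves Theorem \ref{thm1}.\qed

\begin{thebibliography}{99}

\bibitem{AC} J.~Aguilar and J.-M.~Combes. A class of analytic perturbations for one-body Schr\"odinger Hamiltonians. \emph{Comm. Math. Phys.}, 22:269--279, 1971.

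\bibitem{AHS} J.~Avron, I.~Herbst, and B.~Simon. Schr\"odinger operators with magnetic fields. I. General interactions. \emph{Duke Math. J.}, 45:847--883, 1978.

\bibitem{BFG} K.~Buck, C.~L.~Fefferman, J.~G\'omez-Serrano, A.~Hayat, J.~Shapiro, and M.~I.~Weinstein. Double-wells in a strong magnetic field: absence of tunneling for infinitely many values of the coupling constant. \emph{arXiv:2609.21078}, 2026.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \emph{Spectral asymptotics in the semi-classical limit}. London Math. Soc. Lecture Note Ser. 268, Cambridge University Press, 1999.

\bibitem{Erdos} L.~Erd\H os. Gaussian decay of the magnetic eigenfunctions. \emph{Geom. Funct. Anal.}, 6:231--248, 1996.

\bibitem{FKSW} C.~L.~Fefferman, S.-Y.~Kwon, J.~Shapiro, and M.~I.~Weinstein. Average lower bound on magnetic double-well tunneling with asymptotically large well separation. \emph{arXiv:2610.26637}, 2026.

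\bibitem{FSW22} C.~L.~Fefferman, J.~Shapiro, and M.~I.~Weinstein. Lower bound on quantum tunneling for strong magnetic fields. \emph{SIAM J. Math. Anal.}, 54(1):1105--1130, 2022.

\bibitem{FSWa} C.~L.~Fefferman, J.~Shapiro, and M.~I.~Weinstein. Magnetic double-wells: absence of tunneling. \emph{arXiv:2509.02857}, 2025.

\bibitem{FSWb} C.~L.~Fefferman, J.~Shapiro, and M.~I.~Weinstein. Magnetic double-wells: lower bounds on tunneling. \emph{arXiv:2511.13470}, 2025.

\bibitem{Hel88} B.~Helffer. \emph{Semi-classical analysis for the Schr\"odinger operator and applications}. Lecture Notes in Math. 1336, Springer, 1988.

\bibitem{HK} B.~Helffer and A.~Kachmar. Quantum tunneling in deep potential wells and strong magnetic field revisited. \emph{arXiv:2208.13030}, 2022.

\bibitem{HS84} B.~Helffer and J.~Sj\"ostrand. Multiple wells in the semiclassical limit. I. \emph{Comm. Partial Differential Equations}, 9(4):337--408, 1984.

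\bibitem{HS87} B.~Helffer and J.~Sj\"ostrand. Effet tunnel pour l'\'equation de Schr\"odinger avec champ magn\'etique. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci. (4)}, 14(4):625--657, 1987.

\bibitem{Hor} L.~H\"ormander. \emph{The analysis of linear partial differential operators. I}. Springer, 1983.

\bibitem{Mat} H.~Matsumoto. Semiclassical asymptotics of eigenvalues for Schr\"odinger operators with magnetic fields. \emph{J. Funct. Anal.}, 129:168--190, 1995.

\bibitem{Morin} L.~Morin. Tunneling effect between radial electric wells in a homogeneous magnetic field. \emph{Lett. Math. Phys.}, 114, 2024.

\bibitem{Nakamura} S.~Nakamura. Gaussian decay estimates for the eigenfunctions of magnetic Schr\"odinger operators. \emph{Comm. Partial Differential Equations}, 21:993--1006, 1996.

\bibitem{SE} B.~I.~Shklovskii and A.~L.~Efros. \emph{Electronic properties of doped semiconductors}. Springer, 1984.

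\end{thebibliography}

\end{document}
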